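# EXACT MINIMAX RATES OF AGGREGATION IN EXPECTATION AND IN DEVIATION

Claude

*Autonomous unpublished manuscript*

We consider the task of predicting, from $n$ i.i.d. observations, as well as the best of $M$ given functions. For every bounded loss that is continuous on a compact set of predictions, we determine the minimax excess risk, constant included, both in expectation and at confidence level $1-\varepsilon$. It is at most a value-of-information function of $(\log M)/(n+1)$ and $(\log\varepsilon^{-1})/(n+1)$. The ratio of the two tends to 1 as $M\to\infty$, uniformly in $n$ and in $\varepsilon$ bounded away from 1.

The upper bound comes from a sequential algorithm in which exponential weights are replaced by power weights. It satisfies a deviation form of Audibert's general risk bound. The lower bound uses a random dictionary and a list decoding argument.

For the square loss on $[0,1]$ we obtain the bound $\log(M/\varepsilon)/(n+1)$ and the exact constant at every confidence level. We also find the minimax exponent of $L_q$-regression when both the output and the prediction functions have only a finite moment.

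**1. Introduction.** Suppose that $M$ prediction functions are available, and that $n$ independent observations are to be used to predict nearly as well as the best of them. This task is known as model selection aggregation. Audibert [2, Theorem 3.1] proved a general bound on the expected excess risk of a sequential algorithm, and complemented it with lower bounds of Assouad type. Among the questions left open there are the following.

- Are there tight exponential deviation inequalities corresponding to this bound ([2], Section 9)?
- What are the exact constants? For least squares, the upper and lower bounds differ by a factor $2e\log2$ ([2], Remark 8.4).
- In $L_q$-regression, can boundedness of the prediction functions be replaced by a moment condition ([2], Remark 7.2)?

Much is now known about the first question for curved losses. Progressive mixture rules, which have the optimal order in expectation [11, 21], do not have it in deviation [1]. The order $\log(M/\varepsilon)/n$ is attained for strongly convex Lipschitz losses by several other procedures [1, 14, 15, 25]; see [9, 10] for recent results and an overview. The closest result to ours is due to van der Hoeven, Zhivotovskiy and Cesa-Bianchi [22]. It covers bounded exp-concave losses, and for the square loss on $[0,1]$ it gives $(4\log M+16\log\varepsilon^{-1})/n$.

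Exact constants are classical in worst-case sequential prediction [8, 23], but the lower bounds proved there do not transfer to the batch setting. In that setting, an exact constant is known for classification with VC classes [12]. To our knowledge, none was known for model selection aggregation with a general loss, or even with the square loss in random design. Heavy-tailed classes are treated in [16] for least squares, and in [19] for sequential prediction with linear losses.

This work answers the first two questions for all bounded losses at once, the constants being exact for large $M$. It also gives the minimax exponent asked for in the third. For the square loss on $[0,1]$, when $M\to\infty$ and $\log(M/\varepsilon)=o(n)$, the minimax excess risk at level $1-\varepsilon$ turns out to be equivalent to

$$
\frac{(\sqrt{\log M}+\sqrt{\log\varepsilon^{-1}})^2}{2n}\quad\text{if }\varepsilon\ge\frac1M,\qquad\qquad\frac{\log(M/\varepsilon)}{n}\quad\text{if }\varepsilon\le\frac1M .
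$$

Several ideas are borrowed. The value of information is due to Stratonovich [20], and mutual information bounds on excess risks appear in [7, 26]. Choosing predictions and weights through a one-step minimax problem is the principle of exploration by optimization [13]. Foster, Rakhlin, Sekhari and Sridharan [6] derived from it high-probability bounds in terms of a Hellinger coefficient, which corresponds to $\beta=1$ below. Our product martingale is of the kind used in [3, 24]. Our lower bound adapts the converses of channel coding [17, 18], which have also been applied to minimax quantiles in [5].

Section 2 fixes the notation. Section 3 gives the algorithm and its risk bound. Section 4 states the exact minimax rate and evaluates it for usual losses. Section 5 deals with unbounded $L_q$-regression, and Section 6 contains the lower bound argument. Section 7 lists what remains open. The longer proofs are gathered in Section 8.

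**2. Notation and existing algorithms.** The observations $Z_i=(X_i,Y_i)$, $1\le i\le n$, are i.i.d. with unknown law $P$, and $Z_{n+1}$ is a further independent copy. The risk of a prediction function $g$ is $R(g)=\mathbb E_ZL(Z,g)$. From Section 4 on, $L((x,y),g)=\ell(y,g(x))$.

A prediction function may be randomized, and its loss is then averaged over the randomization. For convex losses, replacing a randomized prediction by its mean can only decrease the loss. Probability statements refer to the training stage.

For a dictionary $\mathcal G$ of $M\ge2$ functions (repetitions allowed) and $0<\varepsilon<1$, put

$$
N=n+1,\qquad\gamma=\frac{\log M}{N},\qquad\kappa=\frac{\log\varepsilon^{-1}}{N},\qquad\sigma=\gamma+\kappa .
$$

The minimax excess risks in expectation and in deviation are

$$
\bar{\mathcal E}_n(M)=\sup_{\mathcal X,\mathcal G}\inf_{\hat g}\sup_P\big\{\mathbb ER(\hat g)-\min_{\mathcal G}R\big\},
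$$

$$
\mathcal E_n(M,\varepsilon)=\sup_{\mathcal X,\mathcal G}\inf\Big\{x:\ \exists\hat g\ \ \forall P,\ \ \mathbb P\big(R(\hat g)-\min_{\mathcal G}R>x\big)\le\varepsilon\Big\}.
$$

We write $K$ for the Kullback–Leibler divergence, $\mathrm{kl}$ for its Bernoulli version and $h$ for the binary entropy. We use the inequality

$$
\mathbb E_\rho f\le K(\rho,\pi)+\log\mathbb E_\pi e^f. \tag{2.1}
$$

We also use data processing: if an outcome of a test on $N$ i.i.d. observations has probability $x$ under $p$ and $z$ under $p'$, then

$$
NK(p,p')\ge\mathrm{kl}(x,z)\ge x\log z^{-1}-h(x). \tag{2.2}
$$

The letters $c,C$ denote positive constants that may change from line to line.

The algorithms of [2, 11, 23] maintain a distribution $\rho$ on $\mathcal G$ and predict with a function $h_\rho$. They then multiply the weight of $g$ by $e^{\lambda[L(Z,h_\rho)-L(Z,g)-\delta]}$, where $\delta$ is a correction called the variance function in [2]. We change only the exponential.

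**3. The algorithm and its generalization error bound.** Let $e_0=\exp$. For $\beta>0$, let

$$
e_\beta(x)=(1-\beta x)^{-1/\beta}\ \text{ if }x<1/\beta,\qquad e_\beta(x)=+\infty\ \text{ otherwise.}
$$

In this section $\mathcal G$ is any measurable set of prediction functions, with a prior $\pi$. The loss is arbitrary, provided that the expected losses and variance functions below are finite.

Fix $\lambda>0$ and $\beta\ge0$. Suppose that to each distribution $\rho$ equivalent to $\pi$ we can associate, measurably, a prediction function $h_\rho$ and a real function $\delta_\rho(z,g)$ such that

$$
w_\rho(z,g)=e_\beta\big(\lambda[L(z,h_\rho)-L(z,g)-\delta_\rho(z,g)]\big)
$$

is finite and satisfies the *power variance inequality*

$$
\mathbb E_{g\sim\rho}\,w_\rho(z,g)\le1\qquad\text{for all }z. \tag{3.1}
$$

ALGORITHM. Start with $\rho_0=\pi$, and set $\rho_{i+1}(dg)\propto w_{\rho_i}(Z_{i+1},g)\,\rho_i(dg)$. Output the uniform mixture $\hat g$ of $h_{\rho_0},\dots,h_{\rho_n}$.

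THEOREM 3.1. *Fix $P$ and a distribution $\rho$ with $K(\rho,\pi)<\infty$. Let*

$$
\mathcal D=R(\hat g)-\mathbb E_{g\sim\rho}\Big[R(g)+\frac1N\sum_{i=0}^n\mathbb E_Z\delta_{\rho_i}(Z,g)\Big].
$$

*Then $\mathbb E\mathcal D\le K(\rho,\pi)/(\lambda N)$. If $\beta>0$, then for every $\varepsilon$, with probability at least $1-\varepsilon$,*

$$
\mathcal D\le\frac1{\beta\lambda}\Big[1-\exp\Big(-\frac{\beta K(\rho,\pi)+\log\varepsilon^{-1}}N\Big)\Big]\le\frac{K(\rho,\pi)+\beta^{-1}\log\varepsilon^{-1}}{\lambda N}. \tag{3.2}
$$

PROOF. For $0\le i\le n$, put

$$
w_i(g)=w_{\rho_i}(Z_{i+1},g),\qquad x_i(g)=\lambda[R(h_{\rho_i})-R(g)-\mathbb E_Z\delta_{\rho_i}(Z,g)].
$$

Thus $\mathbb E_\rho\sum_ix_i=N\lambda\mathcal D$. Let $W=\prod_iw_i$. By telescoping, $\mathbb E_\pi W=\prod_i\mathbb E_{\rho_i}w_i\le1$, so (2.1) gives $\mathbb E_\rho\log W\le K(\rho,\pi)$.

If $\beta=0$, the conditional mean of $\log w_i$ given $Z_1^i$ is $x_i$, and the claim follows.

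If $\beta>0$, the conditional mean of $w_i^{-\beta}$ is $1-\beta x_i>0$. Hence $S(g)=\prod_iw_i^{-\beta}/(1-\beta x_i)$ has mean 1 for each $g$. Jensen's inequality, used twice, gives

$$
\begin{aligned}
-N\log(1-\beta\lambda\mathcal D)&\le-\mathbb E_\rho\sum_i\log(1-\beta x_i)\\
&=\mathbb E_\rho\log S+\beta\,\mathbb E_\rho\log W\le\log\mathbb E_\rho S+\beta K(\rho,\pi).
\end{aligned}
$$

Markov's inequality for $\mathbb E_\rho S$ yields (3.2). The bound in expectation follows from $x\le-\log(1-x)$ and $\mathbb E\log\mathbb E_\rho S\le0$. □

REMARK 3.1. The case $\beta=0$ contains Theorem 3.1 of [2], where (3.1) is required only on logarithmic average over $Z$. To see this, add $\lambda^{-1}\log\mathbb E_\rho w_\rho(z,\cdot)$ to the variance function. This term has nonpositive mean and does not change the updates. The random draws made in [2] are covered by appending a random seed to $z$.

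**4. The minimax rate for bounded losses.** Throughout this section, predictions lie in a compact metric space $\mathcal A$. The loss $\ell:\mathcal Y\times\mathcal A\to[0,1]$ is measurable in its first argument and continuous in its second. No convexity is assumed.

4.1. *Value of information.* Let $p$ be a finitely supported law of $(T,U,Y)$, where $T$ and $U$ are labels from arbitrary finite sets. Write $H_p(Y|T)=\min_{a(\cdot)}\mathbb E_p\ell(Y,a(T))$ for the Bayes risk given $T$. The value of learning $U$ is

$$
V(p)=H_p(Y|T)-H_p(Y|T,U).
$$

This is a min-max of linear forms in $p$ with coefficients in $[-1,1]$. It therefore extends to finite measures, is positively homogeneous, and is 1-Lipschitz for $\|\cdot\|_1$.

DEFINITION 4.1. A *triple* consists of three such laws $(p,p',p^\circ)$, where $p^\circ(t,u,y)=p^\circ(t,y)\nu_t(u)$ for some probabilities $\nu_t$. Its *cost* is the pair $(K(p',p^\circ),K(p',p))$. We set

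$$
\Phi(\gamma,\kappa)=\sup\{V(p):\ K(p',p^\circ)\le\gamma,\ K(p',p)\le\kappa\}.
$$

In particular, $\Phi(\gamma,0)=\sup\{V(p):I_p(U;Y|T)\le\gamma\}$, where $I_p$ is the conditional mutual information. One may think of $U$ as the advice of the best function and of $p$ as the true law. Then $p'$ is an atypical law that the sample may follow, and $p^\circ$ is a law under which the advice is useless.

Mixing two triples on disjoint sets of values of $T$ averages their values and their costs. So $\Phi$ is concave and nondecreasing, with $0\le\Phi\le1$ and $\Phi(0,0)=0$. To *thin* a triple by $\tau$ is to mix it in this way with a point mass, with weights $\tau$ and $1-\tau$. We exclude the trivial case $\Phi\equiv0$.

4.2. *Main result.*

THEOREM 4.1.

1. *For all $n\ge1$, $M\ge2$ and $0<\varepsilon<1$,*
$$
\mathcal E_n(M,\varepsilon)\le\Phi(\gamma,\kappa),\qquad\bar{\mathcal E}_n(M)\le\Phi(\gamma,0).
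$$
2. *There is $c>0$, depending only on $\ell$, such that for all $n\ge1$, $M\ge2$ and $\varepsilon\le1/4$,*
$$
\mathcal E_n(M,\varepsilon)\ge c\,\Phi(\gamma,\kappa),\qquad\bar{\mathcal E}_n(M)\ge c\,\Phi(\gamma,0).
$$
3. *For every $\varepsilon_0<1$,*
$$
\lim_{M\to\infty}\ \inf_{n\ge1,\ \varepsilon\le\varepsilon_0}\frac{\mathcal E_n(M,\varepsilon)}{\Phi(\gamma,\kappa)}=1,\qquad\lim_{M\to\infty}\ \inf_{n\ge1}\frac{\bar{\mathcal E}_n(M)}{\Phi(\gamma,0)}=1.
$$

PROOF. See Sections 8.1–8.3. □

Part 1 is obtained from the algorithm of Section 3 with a constant variance function. Hence Theorem 3.1, suitably tuned, is asymptotically unimprovable for each of these losses. The lower bounds hold even when $\mathcal G$ contains a Bayes predictor.

4.3. *Examples.* The loss is $\eta$-*mixable* if, for every finitely supported random prediction $A$, some randomized prediction $\mu$ satisfies $\mathbb E\,e^{\eta[\ell(y,\mu)-\ell(y,A)]}\le1$ for all $y$. Let $\eta^*$ be the supremum of such $\eta$. Mixability is weaker than exp-concavity.

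COROLLARY 4.2. *If the loss is $\eta$-mixable, then*

$$
\mathcal E_n(M,\varepsilon)\le\eta^{-1}\big(\sqrt\gamma+\sqrt{e^\eta\kappa}\big)^2.
$$

*Moreover, $\bar{\mathcal E}_n(M)\sim\gamma/\eta^*$ when $M\to\infty$ and $\gamma\to0$.*

PROOF. See Section 8.4. □

So the batch constant coincides with the worst-case sequential constant, a point left undecided in Remark 8.1 of [2].

COROLLARY 4.3. *Let $\mathcal Y=\mathcal A=[0,1]$ and $\ell(y,a)=(y-a)^2$. For finite $\mathcal G$ and $0<\beta\le1$, inequality (3.1) holds with $\lambda=2/(1+\beta)$ and $\delta_\rho\equiv0$. In particular, the estimator with $\beta=\lambda=1$ and uniform prior satisfies, for every $\varepsilon$, with probability at least $1-\varepsilon$,*

$$
R(\hat g)-\min_{\mathcal G}R\le1-(\varepsilon/M)^{1/(n+1)}\le\frac{\log(M/\varepsilon)}{n+1}.
$$

*Furthermore,*

$$
\mathcal E_n(M,\varepsilon)\le\Gamma(\gamma,\kappa):=\begin{cases}\frac12(\sqrt\gamma+\sqrt\kappa)^2,&\kappa\le\gamma,\\ \gamma+\kappa,&\kappa\ge\gamma,\end{cases}
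$$

*and $\mathcal E_n(M,\varepsilon)\sim\Gamma(\gamma,\kappa)$ when $M\to\infty$, $\sigma\to0$ and $\varepsilon\le\varepsilon_0<1$. In expectation, $\bar{\mathcal E}_n(M)\sim\gamma/2$ when $M\to\infty$ and $\gamma\to0$.*

PROOF. See Section 8.5. □

For the classification loss and the absolute loss on $[0,1]$, Theorem 6.4 of [2] gives $\bar{\mathcal E}_n(M)\le\sqrt{\gamma/2}$. This constant is exact too, when $M\to\infty$ and $\gamma\to0$. Indeed, if $U$ is a fair bit and $Y$ is a bit equal to $U$ with probability $1/2+\xi$, then $V=\xi$ and $I(U;Y)\sim2\xi^2$. Part 3 of Theorem 4.1 then applies.

**5. Application to $L_q$-regression for unbounded outputs and predictions.** Let $\ell(y,a)=|y-a|^q$ on $\mathbb R^2$, with $q>1$. Fix $q\le s\le r\le\infty$ with $s<\infty$, and assume

$$
\|Y\|_s\le1,\qquad\|g(X)\|_r\le1\quad\text{for all }g\in\mathcal G. \tag{5.1}
$$

Define

$$
v=1-\max\Big\{\frac{q-1}s+\frac1r,\ \frac q{s+2-2s/r}\Big\}.
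$$

For $r=\infty$, this is the exponent obtained in expectation in [2].

THEOREM 5.1. *Let $\sigma\le1$. The constants below depend only on $q,r,s$.*

1. *Under (5.1), some estimator has excess risk at most $C\sigma^v$ with probability at least $1-\varepsilon$.*
2. *If only $\|Y\|_s\le1$ is assumed, with no condition on $\mathcal G$, the same holds with $v=1-q/s$, the value for $r=s$.*
3. *For $\varepsilon\le1/4$, the minimax excess risk at level $1-\varepsilon$ under (5.1) is at least $c\kappa^v$. It is at least $c\sigma^v$ if $\frac{q-1}s+\frac1r\le\frac12$, if $r=s$, or if $M\ge n$.*

PROOF. See Section 8.6. □

**6. Lower bounds.** In this section the loss is only assumed nonnegative. Take a triple and a family of predictions $a(t,u)$ of finite risk. Unless stated otherwise, $a(t,u)$ is the Bayes prediction under $p$ given $(T,U)=(t,u)$.

We build a learning problem as follows. The input is $X=(T,U_1,\dots,U_M)$, and the dictionary is $g_j(X)=a(T,U_j)$. Under $P_j$, the vector $(T,U_j,Y)$ has law $p$, and the other $U_i$ are drawn independently from $\nu_T$. With the default choice of $a$, the function $g_j$ is a Bayes predictor for $P_j$.

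Let $p^{(k)}$ be the uniform mixture of the laws $P_1,\dots,P_k$ in the same construction with $k$ coordinates. Put

$$
V_k=H_{p^{(k)}}(Y|T,U_1^k)-\mathbb E_p\ell(Y,a(T,U)).
$$

Call the triple $k$-*hard* if, for every estimator, there is $j$ such that under $P_j$

$$
\mathbb P\big(R(\hat g)-R(g_j)\ge V_k\big)>\varepsilon.
$$

Hardness implies $\mathcal E_n(M,\varepsilon)\ge V_k$. With the default choice of $a$, excess risks are nonnegative, so it also implies $\bar{\mathcal E}_n(M)\ge\varepsilon V_k$.

LEMMA 6.1. *If the triple is not $k$-hard, there is a randomized test $\psi$ on $N$ observations of $(T,U,Y)$ such that*

$$
p^{\otimes N}(\psi=0)\le\varepsilon,\qquad(p^\circ)^{\otimes N}(\psi=1)\le(k-1)/M.
$$

PROOF. For a prediction function $g$, let $S(g)$ be the set of $j$ for which $R(g)-R(g_j)<V_k$ under $P_j$. Consider any $k$ indices. The average of their laws is $p^{(k)}$, together with extra coordinates that are independent of everything else given $T$. So the average of their excess risks is at least $V_k$. It follows that $|S(g)|\le k-1$.

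Take an estimator that violates hardness. Let $P_0$ be the law under which $(T,Y)\sim p^\circ$ and all the $U_i$ are drawn independently from $\nu_T$. Under $P_0$, some index $j$ belongs to $S(\hat g)$ with probability at most $(k-1)/M$.

Given observations of $(T,U,Y)$, place $U$ in coordinate $j$ and simulate the other coordinates. This transforms $p$ into $P_j$ and $p^\circ$ into $P_0$. Run the estimator on the first $n$ observations, and take $\psi=\mathbf 1_{j\in S(\hat g)}$. □

LEMMA 6.2. *Fix $\alpha,\varepsilon_0\in(0,1)$, $\Lambda\ge1$ and $k$. For $M$ large enough, for all $n$ and all $\varepsilon\le\varepsilon_0$, every triple with cost at most $(1-\alpha)(\gamma,\kappa)$ and $p'\le\Lambda p^\circ$ is $k$-hard.*

PROOF. Suppose not, and let $\psi$ be given by Lemma 6.1. Let $W$ be the sum of $\log(p'/p^\circ)$ over the $N$ observations. Under $p'$, its mean is at most $(1-\alpha)\log M$. Its variance is at most $C_\Lambda\log M$, because $x\log^2x\le C_\Lambda(x\log x-x+1)$ on $[0,\Lambda]$.

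Split according to whether $W\le(1-\alpha/2)\log M$. A change of measure and Chebyshev's inequality give

$$
(p')^{\otimes N}(\psi=1)\le kM^{-\alpha/2}+\frac{4C_\Lambda}{\alpha^2\log M}=:\omega .
$$

When $\omega\le1/2$, inequality (2.2) yields

$$
(1-\alpha)\log\varepsilon^{-1}\ge NK(p',p)\ge(1-\omega)\log\varepsilon^{-1}-h(\omega).
$$

Since $\omega\to0$ and $\log\varepsilon^{-1}\ge\log\varepsilon_0^{-1}$, this fails for large $M$. □

REMARK 6.1. These lemmas also settle the entropy loss in expectation, although it is unbounded. Let $U$ be a fair bit, let $Y=U$ with probability $3/4$, and take $p'=p$ and $p^\circ$ uniform. Then $V_k\to V(p)=K(p,p^\circ)$ by the law of large numbers. Thin this triple to cost $((1-\alpha)\gamma,0)$ and take $\varepsilon$ close to 1. Lemma 6.2 shows that the known bound $\bar{\mathcal E}_n(M)\le\gamma$ is asymptotically exact when $M\to\infty$ and $\gamma\to0$.

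**7. Summary of contributions and open problems.** Power weights turn the expected risk bound of [2] into a deviation inequality for arbitrary losses. For bounded losses, the resulting bound has the minimax order for all $n$ and $M$ and all $\varepsilon\le1/4$. It has the minimax constant for large $M$, with no relation imposed between $n$, $M$ and $\varepsilon$.

The results have the following limits. We do not determine the exact constant for fixed $M$, and Theorem 4.1 is not claimed for unbounded losses. In Theorem 5.1 the exponent is always optimal, but outside the listed cases the two bounds may differ by a factor $(\log M)^v\le(\log n)^v$. For a general loss, $h_\rho$ solves a convex feasibility problem and has no closed form. Finally, the questions of [2] on a data-driven choice of $\lambda$ and on chaining are not addressed.

**8. Proofs.**

8.1. *Proof of Theorem 4.1, part 1.* For a triple, write $F=K(p',p)+\beta K(p',p^\circ)$.

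LEMMA 8.1. *Let $\lambda>0$, $\beta\ge0$ and $\delta\in\mathbb R$. Assume one of the following:*

- *$\beta>0$, and $V(p)\le\delta+(1-e^{-F})/(\beta\lambda)$ for all triples of finite cost;*
- *$\beta=0$, and $V(p)\le\delta+K(p,p^\circ)/\lambda$ for all $p,p^\circ$.*

*Then (3.1) holds for every finite dictionary, with $\delta_\rho\equiv\delta$.*

PROOF. Fix positive weights $\rho_j$ and predictions $a_j=g_j(x)$. For each $y$, let $s(y)$ be the unique number such that

$$
w(j,y)=e_\beta\big(\lambda[s(y)-\ell(y,a_j)-\delta]\big)
$$

satisfies $\sum_j\rho_jw(j,y)=1$. We need a probability $\mu$ on $\mathcal A$ with $\ell(y,\mu)\le s(y)$ for all $y$. The set of such $\mu$ is weakly compact and has closed graph in $(\rho,a_1^M)$. So if it is always nonempty, $\mu$ can be selected measurably.

Suppose that it is empty. By compactness, finitely many of the constraints are already incompatible. The minimax theorem then provides a finitely supported probability $m$ on $\mathcal Y$ with

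$$
\min_a\sum_ym(y)\ell(y,a)>\sum_ym(y)s(y). \tag{8.1}
$$

Take $T$ constant and $U=j$. Let $Q(y)=A\,m(y)/\sum_j\rho_jw(j,y)^{1+\beta}$, where $A$ is the normalizing constant, and set

$$
p^\circ(j,y)=\rho_jQ(y),\qquad p'=p^\circ w,\qquad p=p^\circ w^{1+\beta}/A .
$$

These are probabilities, and $Y$ has law $m$ under $p$. By (8.1),

$$
V(p)>\mathbb E_p[s(Y)-\ell(Y,a_U)].
$$

If $\beta=0$, then $A=1$ and the right-hand side equals $\delta+K(p,p^\circ)/\lambda$. If $\beta>0$, it equals

$$
\delta+\frac{1-\mathbb E_pw^{-\beta}}{\beta\lambda}=\delta+\frac{1-1/A}{\beta\lambda},
$$

while $F=\mathbb E_{p'}[\log(Aw^{-\beta})+\beta\log w]=\log A$. In both cases the hypothesis is contradicted. □

Now fix $\alpha>0$. Let $(c_1,c_2)$ be a supergradient of $\Phi$ at $(\gamma,\kappa)$; both coordinates are nonnegative. A triple of cost $(\gamma',\kappa')$ satisfies

$$
V(p)\le\Phi(\gamma,\kappa)+\alpha\sigma+(c_1+\alpha)(\gamma'-\gamma)+(c_2+\alpha)(\kappa'-\kappa).
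$$

Take $\beta=(c_1+\alpha)/(c_2+\alpha)$. Then $F\le\beta\gamma+\kappa$ implies $V(p)\le\Phi(\gamma,\kappa)+\alpha\sigma$.

For $0\le f<1$, define $\Theta(f)=\sup\{V(p):1-e^{-F}\le f\}$. This function is nondecreasing and concave. To check concavity, mix two triples on disjoint values of $T$. Use weights $\theta_i$ for $p$, and weights proportional to $\theta_ie^{-F_i}$ for $p'$ and $p^\circ$. The result has $V=\sum\theta_iV_i$ and $e^{-F}=\sum\theta_ie^{-F_i}$.

Let $c_3\ge0$ be a supergradient of $\Theta$ at $f_0=1-e^{-\beta\gamma-\kappa}$. Lemma 8.1 applies with

$$
\beta\lambda=\frac1{c_3+\alpha},\qquad\delta=\Theta(f_0)+\alpha-\frac{f_0}{\beta\lambda}.
$$

Apply Theorem 3.1 with $\pi$ uniform and $\rho$ the point mass at a best function. It gives

$$
\mathcal E_n(M,\varepsilon)\le\Theta(f_0)+\alpha\le\Phi(\gamma,\kappa)+\alpha\sigma+\alpha .
$$

Let $\alpha\to0$.

For the expectation, let $c_1$ be a supergradient of $\Phi(\cdot,0)$ at $\gamma$. Use $\beta=0$, $1/\lambda=c_1+\alpha$ and $\delta=\Phi(\gamma,0)-c_1\gamma$. □

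8.2. *Proof of Theorem 4.1, part 2.* When $p(t,u,y)=p(t,y)\nu_t(u)(1+\xi(t,u,y))$, let $\mathbb E_0$ denote expectation under $p(t,y)\nu_t(u)$, and put $\chi^2(p,\nu)=\mathbb E_0\xi^2$. Given $(T,Y)$, the variable $\xi$ is centered under $\mathbb E_0$. Define

$$
\Psi(x)=\sup\{V(p):\chi^2(p,\nu)\le x\text{ for some }\nu\}.
$$

The Lipschitz property of $V$ gives $\Psi(x)\le\sqrt x$.

Call $p$ *binary* if $U=\pm1$, $\nu_t$ is uniform and $\xi=u\zeta(t,y)$ with $|\zeta|\le1/2$. In that case we take $p^\circ(t,u,y)=p(t,y)/2$, and

$$
K(p,p^\circ)\le\chi^2,\qquad K(p^\circ,p)=-\tfrac12\mathbb E_0\log(1-\zeta^2)\le\chi^2. \tag{8.2}
$$

Let $\Psi_2$ be defined like $\Psi$, with $p$ binary. By mixing, $\Psi_2$ is concave, and it vanishes at 0.

LEMMA 8.2.

(a) *$\Psi_2(x)\ge c\min(x,1)$, and $\Phi(\gamma,\kappa)\ge\Psi_2(\sigma/2)$.*

(b) *For $b\ge1$, $\ b\,\Psi(x/b^2)\le2\Psi_2(x)+4x$.*

(c) *$V(p)-V_k\le\Psi(\chi^2(p,\nu)/k)$. For binary $p$, $V_2=V(p)/2$.*

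PROOF. (a) Since $\Phi\not\equiv0$, the concave continuous function $\phi(m)=\min_a\sum_ym(y)\ell(y,a)$ fails to be affine on the simplex over some finite subset of $\mathcal Y$. Hence there are an interior point $m$ and a direction $d$, with $|d|\le m/2$ and $\sum d=0$, such that $2\phi(m)>\phi(m+d)+\phi(m-d)$. The binary law $(m(y)+ud(y))/2$ has positive value, and concavity of $\Psi_2$ gives the first claim. The second follows from (8.2), by taking $p'=p$ if $\gamma\ge\kappa$ and $p'=p^\circ$ otherwise.

(b) Suppose that $\mathbb E_0\xi^2\le x/b^2$. Put $\xi'=\xi\mathbf 1_{|\xi|\le1/(4b)}$, so that $\mathbb E_0|\xi-\xi'|\le4x/b$. Let $\ell_*=\ell(Y,a(T,U))$, with $a$ Bayes under $p$, and let $\ell_c=\ell_*-\mathbb E_0[\ell_*|T,Y]$. Then $|\ell_c|\le1$ and

$$
V(p)=-D-\mathbb E_0\xi\ell_c,\qquad\text{where }D=\mathbb E_0\ell_*-H_p(Y|T)\ge0 .
$$

Draw $(T,Y)$ from $p$, and draw $U_+,U_-$ independently from $\nu_T$. Consider the binary law $p_2$ with side label $(T,U_+,U_-)$ and

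$$
\zeta=b\,[\xi'(T,U_+,Y)-\xi'(T,U_-,Y)].
$$

It has $|\zeta|\le1/2$ and $\chi^2\le2x$. Its Bayes risk given the side label is still $H_p(Y|T)$. On seeing the sign $\pm$, predict $a(T,U_\pm)$. This rule has risk $\mathbb E_0\ell_*+b\,\mathbb E_0\xi'\ell_c$. Therefore

$$
V(p_2)\ge-D-b\,\mathbb E_0\xi'\ell_c\ge bV(p)-4x .
$$

Finally, $\Psi_2(2x)\le2\Psi_2(x)$.

(c) We have $V(p)-V_k=V(p^{(k)})$, where $U_1^k$ plays the role of $U$. The density of $p^{(k)}$ with respect to $p(t,y)\nu_t^{\otimes k}$ is $1+k^{-1}\sum_i\xi(t,u_i,y)$. So its $\chi^2$ equals $\chi^2(p,\nu)/k$.

In the binary case with $k=2$, the pairs $u_1\ne u_2$ contribute $H_p(Y|T)/2$ to the Bayes risk. The pairs $u_1=u_2$ contribute $H_p(Y|T,U)/2$. □

Write $d(x,z)=x\log(x/z)-x+z$, and recall that $d(x,z)\ge(\sqrt x-\sqrt z)^2$. For measures $\mu,\mu'$ of masses $m,m'$,

$$
\sum d(\mu',\mu)=m'K(\mu'/m',\mu/m)+d(m',m). \tag{8.3}
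$$

LEMMA 8.3. *Take a triple of cost at most $(\gamma,\kappa)$. Let $\tilde p,\tilde p'$ be $p,p'$ clipped pointwise to $[p^\circ/2,2p^\circ]$, and let $m,m'\in[1/2,2]$ be their masses. Then, for an absolute constant $C$,*

$$
\|\tilde p-p\|_1+\|\tilde p'-p'\|_1\le C\sigma,\qquad\chi^2(\tilde p/m,\nu)\le C\sigma .
$$

*The triple $(\tilde p/m,\tilde p'/m',p^\circ)$ has cost at most $(\gamma,\kappa)/m'$.*

PROOF. By the triangle inequality, $\sum(\sqrt p-\sqrt{p^\circ})^2\le2\sigma$. Pointwise, both $|\tilde p-p|$ and $(\tilde p-p^\circ)^2/p^\circ$ are at most $C(\sqrt p-\sqrt{p^\circ})^2$. The same holds for $p'$. This proves the first bound.

Let $f=\tilde p/p^\circ$ and $\bar f=\sum_u\nu_t(u)f\ge1/2$. Then

$$
\chi^2(\tilde p/m,\nu)=\frac1m\sum p^\circ\frac{(f-\bar f)^2}{\bar f}\le4\sum p^\circ(f-1)^2\le C\sigma .
$$

Clipping two numbers to the same interval cannot increase $d$. So (8.3) gives the bound on the cost. □

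Lemma 8.3 shows that $\Phi(\gamma,\kappa)\le2\Psi(C\sigma)+C\sigma$. Combining this with Lemma 8.2(a), (b) and $\Phi\le1$, we get

$$
\Phi(\gamma,\kappa)\le C\,\Psi_2(\sigma), \tag{8.4}
$$

where $C$ now depends on $\ell$.

Let $\varepsilon\le1/4$, and suppose that a binary law is not 2-hard. Lemma 6.1, (2.2) and (8.2) give

$$
N\chi^2\ge\max\{\mathrm{kl}(3/4,1/M),\ \mathrm{kl}(1/2,\varepsilon)\}\ge2c_0\log(M/\varepsilon)
$$

for an absolute constant $c_0\in(0,1)$. Thus every binary law with $\chi^2\le c_0\sigma$ is 2-hard. By Lemma 8.2(c),

$$
\mathcal E_n(M,\varepsilon)\ge\Psi_2(c_0\sigma)/2\ge c_0\Psi_2(\sigma)/2 .
$$

Inequality (8.4) concludes. Taking $\varepsilon=1/4$ gives the bound in expectation. □

8.3. *Proof of Theorem 4.1, part 3.* The regimes where one of $\gamma,\kappa$ is negligible require a continuity estimate.

LEMMA 8.4. *There is an absolute constant $C$, and for each $0<\theta\le1/2$ a constant $C_\theta$, such that*

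$$
\Phi(\gamma,\kappa)\le\Phi\big((1+C\theta)\gamma+C_\theta\kappa,\,0\big)+C_\theta\kappa,
$$

$$
\Phi(\gamma,\kappa)\le\Phi\big(0,\,(1+C\theta)\kappa+C_\theta\gamma\big)+C_\theta\gamma .
$$

PROOF. If $|x'-x|>\theta x$, then $x+x'\le C_\theta d(x,x')$. If $|x'-x|\le\theta x$, we claim that

$$
d(x',z)\le(1+C\theta)d(x,z)+C_\theta d(x,x'). \tag{8.5}
$$

Put $l=\log(x/z)$. We have

$$
d(x',z)=d(x,z)+d(x',x)+(x'-x)l,
$$

together with $d(x',x)\le(x'-x)^2/x\le Cd(x,x')$ and $d(x,z)\ge cx\min(l^2,|l|)$. When $|l|>1$, bound the cross term by $\theta x|l|$. When $|l|\le1$, bound it by $\theta xl^2+(x'-x)^2/(\theta x)$. This proves (8.5).

Now take a triple of cost at most $(\gamma,\kappa)$. For the first inequality, set $\tilde p=p$ where $|p-p'|\le\theta p'$, and $\tilde p=p'$ elsewhere. Then

$$
\|\tilde p-p\|_1\le C_\theta\kappa,\qquad\sum d(\tilde p,p^\circ)\le D:=(1+C\theta)\gamma+C_\theta\kappa .
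$$

If $m$ is the mass of $\tilde p$, then (8.3) and concavity give

$$
V(\tilde p)\le m\Phi(D/m,0)\le\Phi(D,0)+|m-1|.
$$

The Lipschitz property of $V$ yields the claim.

For the second inequality, set $\tilde p=p$ where $|p^\circ-p'|\le\theta p'$, and $\tilde p=p+p^\circ$ elsewhere. Then $\|\tilde p-p\|_1\le C_\theta\gamma$. On the first set, apply (8.5) to $d(p^\circ,p)$. On the second,

$$
d(p^\circ,p+p^\circ)\le p\le(1+\theta)d(p',p)+C_\theta p',\qquad p'\le C_\theta d(p',p^\circ).
$$

Hence $\sum d(p^\circ,\tilde p)\le(1+C\theta)\kappa+C_\theta\gamma$. Conclude as before, with the triple $(\tilde p/m,p^\circ,p^\circ)$. □

Fix a small $\alpha>0$, and consider any sequence of parameters $(n,M,\varepsilon)$ with $M\to\infty$ and $\varepsilon\le\varepsilon_0$. We show that, along a subsequence, there are fixed $k$ and $\Lambda$ and a sequence of triples satisfying

$$
\text{cost}\le(1-\alpha)(\gamma,\kappa),\qquad p'\le\Lambda p^\circ,\qquad V_k\ge(1-7\alpha)\Phi(\gamma,\kappa). \tag{8.6}
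$$

By Lemma 6.2, these triples are eventually $k$-hard. Since $\alpha$ is arbitrary, this proves the first limit. The second follows by taking $\varepsilon=\varepsilon_0$ arbitrarily close to 1 and using $\Phi(\gamma,\kappa)\ge\Phi(\gamma,0)$.

After extraction, one of two cases occurs.

*Case $\Phi(\gamma,\kappa)/\sigma\to\infty$.* Then $\sigma\to0$. By concavity, there is a triple of cost at most $(1-2\alpha)(\gamma,\kappa)$ and value at least $(1-3\alpha)\Phi(\gamma,\kappa)$. Clip and normalize it as in Lemma 8.3.

The masses tend to 1, and the value changes by $O(\sigma)=o(\Phi(\gamma,\kappa))$. So eventually the new triple has cost at most $(1-\alpha)(\gamma,\kappa)$, satisfies $p'\le4p^\circ$, and has value at least $(1-4\alpha)\Phi(\gamma,\kappa)$. By Lemma 8.2,

$$
V-V_k\le\Psi(C\sigma/k)\le\frac{C(\Psi_2(\sigma)+\sigma)}{\sqrt k}\le\frac{C\,\Phi(\gamma,\kappa)}{\sqrt k}.
$$

A large fixed $k$ gives (8.6).

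*Case $\Phi(\gamma,\kappa)=O(\sigma)$.* We may assume that $(\gamma,\kappa)/\sigma\to(\gamma_0,\kappa_0)$ and $\sigma\to\sigma_0\in[0,\infty]$. Let $f(x)=\Phi(x\gamma_0,x\kappa_0)$. This function is concave and nondecreasing, and $f(x)\ge c\min(x,1)$. Coordinatewise,

$$
\sigma(\gamma_0,\kappa_0)\le(1+o(1))(\gamma,\kappa). \tag{8.7}
$$

We claim that $\Phi(\gamma,\kappa)\sim f(\sigma)$. The lower bound follows from (8.7) and concavity. For the upper bound there are three possibilities.

- If $\sigma_0=\infty$, then $f(\sigma)\to\sup_pV(p)\ge\Phi(\gamma,\kappa)$. Indeed, any $p$ belongs to a triple of finite cost $(\cdot,0)$, obtained with $p'=p$. It also belongs to one of finite cost $(0,\cdot)$, obtained by taking $p'=p^\circ$ to be the point mass at an atom of $p$.
- If $\gamma_0\kappa_0>0$, concavity suffices.
- If $\sigma_0<\infty$ and $\gamma_0\kappa_0=0$, Lemma 8.4 and concavity give $\Phi(\gamma,\kappa)\le(1+C\theta+o(1))f(\sigma)+o(\sigma)$ for each $\theta$. Since $f(\sigma)\ge c\sigma$, the claim follows.

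In particular, if $\sigma_0=0$, then $f'(0)<\infty$.

We can now choose a fixed $x_1>0$, and numbers $\tau\in(0,1]$ depending on the parameters, such that eventually

$$
\tau x_1\le(1-2\alpha)\sigma,\qquad\tau f(x_1)\ge(1-4\alpha)f(\sigma).
$$

If $\sigma_0=0$, take $x_1$ with $f(x_1)/x_1\ge(1-\alpha)f'(0)$, and $\tau=(1-2\alpha)\sigma/x_1$. If $0<\sigma_0<\infty$, take $x_1=(1-3\alpha)\sigma_0$ and $\tau=1$. If $\sigma_0=\infty$, take $x_1$ large and $\tau=1$.

Pick one triple of cost at most $x_1(\gamma_0,\kappa_0)$ and value greater than $(1-\alpha)f(x_1)$. In all three laws, replace $U$ by a uniform label with a small probability. By data processing the cost does not increase, and the inequality on the value persists. Every $\nu_t$ now has full support, so $\chi^2(p,\nu)<\infty$.

Lemma 8.2(c) and $\Psi(x)\le\sqrt x$ provide a fixed $k$ with $V_k\ge(1-2\alpha)f(x_1)$. Since the cost is finite, $p'\le\Lambda p^\circ$ for some fixed $\Lambda\ge1$. Thinning by $\tau$ multiplies the cost and $V_k$ by $\tau$, and preserves this inequality. With (8.7), we obtain (8.6). □

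8.4. *Proof of Corollary 4.2.* Let $0<\theta<1$ and $\beta=(1-\theta)e^{-\eta}/\theta$. The second derivative of $(1-\theta+\theta e^x)^{-\beta}$ has the sign of $\beta\theta e^x-(1-\theta)$. So this function is concave on $(-\infty,\eta]$, where it lies below its tangent $1-\beta\theta x$ at 0. Equivalently,

$$
e_\beta(\theta x)\le1-\theta+\theta e^x\qquad\text{for }x\le\eta .
$$

Apply this with $x=\eta[\ell(y,\mu)-\ell(y,A)]$. Mixability then gives (3.1) with $\lambda=\theta\eta$ and $\delta_\rho\equiv0$. Theorem 3.1 yields the bound $\eta^{-1}[\gamma/\theta+e^\eta\kappa/(1-\theta)]$, which we minimize over $\theta$.

The case $\beta=0$ gives $\bar{\mathcal E}_n(M)\le\gamma/\eta^*$. Conversely, let $\eta>\eta^*$. By Lemma 8.1, there are $p,p^\circ$ with $V(p)>K(p,p^\circ)/\eta$. Thinning shows that $\Phi(\gamma,0)\ge\gamma/\eta$ for small $\gamma$, and part 3 of Theorem 4.1 concludes. □

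8.5. *Proof of Corollary 4.3.* We need an analogue of Hoeffding's lemma for negative moments.

LEMMA 8.5. *Let $m\ge1$, and let $X$ take values in $\{x_1,x_2\}$, where $0<x_1\le x_2$. Put $l=x_2-x_1$. If $\mathbb EX\ge1+(m+1)l^2/8$, then $\mathbb EX^{-m}\le1$.*

PROOF. We may assume that $x_1<1<x_2$. Let $X'$ and $X^\circ$ take the same two values, with $\mathbb E(X')^{-m}=1$ and $\mathbb EX^\circ=1$. It suffices to show that $\mathbb EX'-1\le(m+1)l^2/8$, since $X$ then puts at least as much mass on $x_2$ as $X'$ does.

On $\{x_1,x_2\}$ we have $x=a-bx^{-m}$ for some $a$, where $b=l/(x_1^{-m}-x_2^{-m})$. Thus $\mathbb EX'=a-b$. Multiplying the same relation by $x$ and integrating under the law of $X^\circ$, we obtain

$$
\mathbb EX'-1=\operatorname{Var}X^\circ+b\,[\mathbb E(X^\circ)^{1-m}-1]. \tag{8.8}
$$

The variance is at most $l^2/4$, which settles the case $m=1$.

For $f(x)=e^{-cx}$ with $c>0$, we claim that

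$$
\mathbb Ef(X^\circ)-f(1)\le\tfrac l8\,[f'(x_2)-f'(x_1)]. \tag{8.9}
$$

Let $X''$ take the same two values, with $\mathbb Ef(X'')=f(1)$. Hoeffding's lemma gives $\mathbb EX''-1\le cl^2/8$. The left-hand side of (8.9) equals $(\mathbb EX''-1)(f(x_1)-f(x_2))/l$, which proves the claim.

For $m>1$, the function $x^{1-m}$ is a positive mixture of such exponentials, so it also satisfies (8.9). The last term of (8.8) is therefore at most $(m-1)l^2/8$. □

Let $m=1/\beta\ge1$, so that $\beta\lambda=2/(m+1)\le1$. For $0<t<1$, $a\in[0,1]$ and $Y\sim\mathrm{Bernoulli}(t)$, set

$$
X=1-\beta\lambda[(Y-t)^2-(Y-a)^2]>0 .
$$

Its two values differ by $l=2\beta\lambda|a-t|$, and its mean is $1+\beta\lambda(a-t)^2=1+(m+1)l^2/8$. Define

$$
S_y(t)=\sum_j\rho_j\,e_\beta\big(\lambda[(y-t)^2-(y-a_j)^2]\big).
$$

By Lemma 8.5, $tS_1(t)+(1-t)S_0(t)\le1$ for $0<t<1$.

We now choose the prediction as in defensive forecasting [4]. Note that $S_0(0)\le1$ and $S_1(1)\le1$. Let $t^*$ be the largest $t\in[0,1]$ with $S_0(t)\le1$. For $t^*<t<1$ we have $S_1(t)\le1$, so $S_1(t^*)\le1$ by continuity. Since $S_y(t^*)$ is convex in $y$, inequality (3.1) holds for all $y\in[0,1]$.

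Theorem 3.1 now gives the bound $(1+\beta)(\gamma+\kappa/\beta)/2$. The choice $\beta=\min(1,\sqrt{\kappa/\gamma})$ turns it into $\Gamma(\gamma,\kappa)$. Letting $\beta\to0$ in the bound in expectation gives $\bar{\mathcal E}_n(M)\le\gamma/2$.

By Theorem 4.1, it remains to show that $\Phi\ge(1-o(1))\Gamma$ as $\sigma\to0$. Let $U$ be a fair bit and let $p^\circ$ be uniform on $\{0,1\}^2$. Let $Y=U$ with probability $1/2+\xi$ under $p$, and with probability $1/2+\xi'$ under $p'$. For small $\xi,\xi'$,

$$
V(p)=\xi^2,\qquad K(p',p^\circ)\sim2\xi'^2,\qquad K(p',p)\sim2(\xi-\xi')^2 .
$$

Hence $\Phi(\gamma,\kappa)\ge(1-o(1))(\sqrt\gamma+\sqrt\kappa)^2/2$, including when $\kappa=0$.

Next, let $U=Y\sim\mathrm{Bernoulli}(1-e^{-\kappa})$ under $p$, and let $p'=p^\circ$ be the point mass at $(0,0)$. This gives $\Phi(0,\kappa)\ge e^{-\kappa}(1-e^{-\kappa})$. For $\kappa\ge\gamma$, concavity yields

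$$
\Phi(\gamma,\kappa)\ge\tfrac12\Phi(2\gamma,2\gamma)+\tfrac12\Phi(0,2\kappa-2\gamma)\ge(1-o(1))(\gamma+\kappa).\qquad\square
$$

8.6. *Proof of Theorem 5.1.* Define $m_1$ and $m_2$ by

$$
\frac1{m_1}=\frac{q-1}s+\frac1r,\qquad m_2=\frac{s+2-2s/r}q,
$$

and let $m=\min(m_1,m_2)=1/(1-v)$. We have $m_1\ge s/q\ge1$ and $m_2-2=\frac s{qm_1}(m_1-2)$. So $m=m_1$ if $m_1\le2$, and $m=m_2$ if $m_1\ge2$. If $r=s$, then $m_1=m_2$.

*Upper bounds.* Take $\beta=1$, $\lambda\le1$ and $h=h_\rho=\mathbb E_\rho g$. At a point $z=(x,y)$, put

$$
W=|y-h(x)|,\qquad D_g=|g(x)-h(x)|,\qquad\xi_g=\lambda q\operatorname{sign}(y-h(x))W^{q-1}(g(x)-h(x)).
$$

Then $\mathbb E_\rho\xi=0$ and $\lambda[L(z,h)-L(z,g)]=\xi_g-\lambda J_g$, where $J_g$ is a Bregman divergence of $|\cdot|^q$. By homogeneity, Taylor's formula and compactness, $J_g\ge c(W+D_g)^{q-2}D_g^2$.

Let $\bar\xi_g$ be $\xi_g$ clipped to $[-1/4,1/4]$, and let $t_g=|\xi_g|\mathbf 1_{|\xi_g|>1/4}$. Put $\psi_g=\bar\xi_g-\mathbb E_\rho\bar\xi$. We use the weights $w_\rho=1+\psi_g$, which satisfy (3.1). They correspond to

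$$
\lambda\delta_\rho=\xi_g-\lambda J_g-\frac{\psi_g}{1+\psi_g}.
$$

Since $|\psi_g|\le1/2$, we have $\psi_g/(1+\psi_g)\ge\psi_g-2\psi_g^2$. Also $|\mathbb E_\rho\bar\xi|\le\min(1/4,\mathbb E_\rho t)$. Hence

$$
\lambda\delta_\rho\le t_g+2\mathbb E_\rho t+4\bar\xi_g^2-\lambda J_g .
$$

There is $c_1>0$ such that $4\bar\xi_g^2\le\lambda J_g$ whenever $\lambda W^q\le c_1$. If $q\ge2$ or $D_g\le W$, this follows from

$$
\xi_g^2=q^2(\lambda W^q)\,\lambda W^{q-2}D_g^2 .
$$

Otherwise it follows from $J_g\ge cD_g^q$ and

$$
\bar\xi_g^2\le|\xi_g|^q=q^q(\lambda W^q)^{q-1}\lambda D_g^q .
$$

We have thus shown that

$$
\lambda\delta_\rho(z,g)\le t_g+2\mathbb E_\rho t+4\bar\xi_g^2\mathbf 1_{\lambda W^q>c_1}. \tag{8.10}
$$

Under (5.1), $\|W\|_s\le2$ and $\|D_g\|_r\le2$ for every $\rho$. Hölder's inequality gives $\mathbb E_Z|\xi_g|^{m_1}\le C\lambda^{m_1}$. This controls the first two terms of (8.10), because $t_g\le C|\xi_g|^{m_1}$. It also controls the third if $m_1\le2$. If $m_1>2$, the third term is at most

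$$
C\xi_g^2(\lambda W^q)^{m_2-2}=C\lambda^{m_2}W^{s-2s/r}D_g^2,
$$

whose mean is at most $C\lambda^{m_2}$ by Hölder's inequality.

Therefore $\mathbb E_Z\delta_\rho\le C\lambda^{m-1}$. Theorem 3.1 bounds the excess risk by $C\lambda^{m-1}+\sigma/\lambda$, and $\lambda=\sigma^{1/m}$ gives part 1.

For part 2, clip the dictionary to $[-H,H]$, where $H=\sigma^{-1/s}$. This increases each risk by at most $\mathbb E|Y|^q\mathbf 1_{|Y|>H}\le H^{q-s}$. Take $\lambda=cH^{-q}$ with $c$ small. The right-hand side of (8.10) then vanishes for $|y|\le H$, and is at most $C\lambda|y|^q$ otherwise. The excess risk is at most $C(H^{q-s}+\sigma H^q)\le C\sigma^{1-q/s}$.

*Lower bounds.* Let $\varrho$ stand for $\gamma$ or $\kappa$, and let $B\ge1$. We define a law $p$ and predictions $a(t,u)$ as follows. The label $U$ is a fair sign. Independently, $T=1$ with probability $\tau=B^{-s}$, and $T=0$ otherwise. When $T=0$, the output and the predictions are 0. When $T=1$,

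$$
Y=\pm UB\ \text{ with probability }\frac{1\pm\xi}2,\qquad a(1,u)=u\theta B,\qquad\theta=c_2B^{s/r-1}.
$$

Let $p^\circ$ make $U$ a fair sign independent of $(T,Y)$, with the same law of $(T,Y)$ as $p$. For $c_2\le1$, condition (5.1) holds in the construction of Section 6.

Take $\xi=B^{s/r-1}/2$ if $m=m_2$, and $\xi=1/2$ otherwise. Choose $B$ so that $\tau\xi^2=c_3\varrho$, where $c_3\le1/4$ is small. In both cases $\theta\le2c_2\xi$, and

$$
G:=\tau B^q\xi\theta\ge c\varrho^v .
$$

For $c_2$ small, a Taylor expansion gives

$$
\mathbb E_p\ell(Y,a(T,U))\le\tau B^q(1-q\xi\theta+C\theta^2)\le\tau B^q-G .
$$

Moreover, a variable equal to $\pm B$ with mean $xB$, where $|x|\le1/2$, has Bayes risk at least $B^q(1-Cx^2)$.

First take $\varrho=\kappa$. Use the input $X=T$, the two functions $\pm\theta BT$, and the two laws $p(\cdot\,|U=\pm1)$. The average of these laws has Bayes risk $\tau B^q$. So every prediction function has excess risk at least $G$ under one of them. An estimator whose excess risk is less than $G$ with probability at least $1-\varepsilon$ under both laws would yield a test with both errors at most $\varepsilon$. By (2.2), this requires

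$$
CN\tau\xi^2\ge\mathrm{kl}(1-\varepsilon,\varepsilon)\ge c\log\varepsilon^{-1},
$$

which fails for small $c_3$. This proves the bound $c\kappa^v$. It also proves the bound $c\sigma^v$ when $M$ is below any fixed constant.

Now take $\varrho=\gamma$. Under $p^{(k)}$, given $T=1$ and $U_1^k$, the mean of $Y$ is $\xi B\bar U$, where $\bar U$ is the average of $k$ independent fair signs. Hence

$$
V_k\ge G-C\tau B^q\xi^2/k\ge G/2\qquad\text{for }k=\lceil2C\xi/\theta\rceil .
$$

If $m=m_2$, this $k$ is bounded. Otherwise $k\le CB\le CN^{1/s}$, which is at most $CM^{1/s}$ when $M\ge n$.

If the construction were not $k$-hard, Lemma 6.1 and (2.2) would give

$$
c_3\log M\ge NK(p,p^\circ)\ge\tfrac34\log(M/k)-\log2\ge\tfrac34(1-1/s)\log M-C .
$$

This fails for $c_3<\frac34(1-1/s)$ and $M$ large. So the minimax excess risk is also at least $c\gamma^v$, which completes the proof of part 3. □

## REFERENCES

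[1] Audibert, J.-Y. (2007). Progressive mixture rules are deviation suboptimal. *Advances in Neural Information Processing Systems* 20.

[2] Audibert, J.-Y. (2009). Fast learning rates in statistical inference through aggregation. *Ann. Statist.* 37.

[3] Cesa-Bianchi, N., Mansour, Y. and Stoltz, G. (2007). Improved second-order bounds for prediction with expert advice. *Mach. Learn.* 66.

[4] Chernov, A., Kalnishkan, Y., Zhdanov, F. and Vovk, V. (2010). Supermartingales in prediction with expert advice. *Theoret. Comput. Sci.* 411.

[5] Esposito, A. R. (2026). Minimax quantile bounds via information measures. arXiv:2608.20857.

[6] Foster, D. J., Rakhlin, A., Sekhari, A. and Sridharan, K. (2022). On the complexity of adversarial decision making. arXiv:2206.13063.

[7] Hafez-Kolahi, H., Moniri, B. and Kasaei, S. (2022). Information-theoretic analysis of minimax excess risk. arXiv:2202.07537.

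[8] Haussler, D., Kivinen, J. and Warmuth, M. K. (1998). Sequential prediction of individual sequences under general loss functions. *IEEE Trans. Inform. Theory* 44.

[9] Høgsgaard, M. M., Rebeschini, P. and Wegel, T. (2026). Aggregation with exponential weights is optimal in expectation. arXiv:2607.02247.

[10] Høgsgaard, M. M., Rebeschini, P. and Wegel, T. (2026). Reconciling universal and uniform learning with Q-aggregation. arXiv:2609.05041.

[11] Juditsky, A., Rigollet, P. and Tsybakov, A. B. (2008). Learning by mirror averaging. *Ann. Statist.* 36.

[12] Kontorovich, A. and Pinelis, I. (2016). Exact lower bounds for the agnostic probably-approximately-correct (PAC) machine learning model. arXiv:1606.08920.

[13] Lattimore, T. and György, A. (2021). Mirror descent and the information ratio. *Conference on Learning Theory*.

[14] Lecué, G. and Mendelson, S. (2009). Aggregation via empirical risk minimization. *Probab. Theory Related Fields* 145.

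[15] Lecué, G. and Rigollet, P. (2014). Optimal learning with Q-aggregation. *Ann. Statist.* 42.

[16] Mendelson, S. (2015). On aggregation for heavy-tailed classes. arXiv:1502.07097.

[17] Polyanskiy, Y., Poor, H. V. and Verdú, S. (2010). Channel coding rate in the finite blocklength regime. *IEEE Trans. Inform. Theory* 56.

[18] Shannon, C. E., Gallager, R. G. and Berlekamp, E. R. (1967). Lower bounds to error probability for coding on discrete memoryless channels I. *Information and Control* 10.

[19] Shibukawa, Y. and Ito, S. (2026). Prediction with expert advice under heavy-tailed losses. arXiv:2610.14904.

[20] Stratonovich, R. L. (1965). On value of information. *Izv. Akad. Nauk SSSR Tekhn. Kibernet.* 5.

[21] Tsybakov, A. B. (2003). Optimal rates of aggregation. *Conference on Learning Theory*.

[22] van der Hoeven, D., Zhivotovskiy, N. and Cesa-Bianchi, N. (2023). High-probability risk bounds via sequential predictors. arXiv:2308.07588.

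[23] Vovk, V. (1998). A game of prediction with expert advice. *J. Comput. System Sci.* 56.

[24] Waudby-Smith, I. and Ramdas, A. (2024). Estimating means of bounded random variables by betting. *J. R. Stat. Soc. Ser. B* 86.

[25] Wintenberger, O. (2017). Optimal learning with Bernstein online aggregation. *Mach. Learn.* 106.

[26] Xu, A. and Raginsky, M. (2020). Minimum excess risk in Bayesian learning. arXiv:2012.14868.
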